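\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{maindef}{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\wg}{\widetilde{\gamma}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ann}{Ann}

\title[A mod $\ell$ converse theorem below Jacquet's bound]{A mod $\ell$ converse theorem below Jacquet's bound for finite general linear groups}
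\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bakeberg, Gerbelli-Gauthier, Goodson, Iyengar, Moss and Zhang showed that a cuspidal mod $\ell$ representation of $\GL_n(\F_q)$ is determined by its $\GL_n\times\GL_{n-1}$ gamma factors, and asked whether twists of rank at most $n/2$ suffice. We prove that, for every $q$ and every $\ell\nmid q$, the twists of any one rank $m\geq n/(2e^{1/4})+\log_2n$ suffice. Here $1/(2e^{1/4})=0.3894\ldots$. We obtain the same bound for all generic representations when the twists of smaller rank and those of the contragredient are included. We also show that twists of rank $\varepsilon n$ and the central character leave only boundedly many possibilities for a cuspidal representation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $q$ be a power of a prime $p$, let $k$ be an algebraically closed field of characteristic $\ell\neq p$ (we allow $\ell=0$), and let $\psi:\F_q\to k^\times$ be a nontrivial character. Write $G_n=\GL_n(\F_q)$, and $N_n$ for its upper unitriangular subgroup. A converse theorem says for which $m$ the gamma factors against representations of $G_m$ determine a generic representation of $G_n$.

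Over $\C$, Nien \cite{nien} proved that the central character and the twists of rank $m\leq\lfloor n/2\rfloor$ determine a cuspidal representation. Soudry and Zelingher \cite{sz} extended this to generic representations. The bound $\lfloor n/2\rfloor$ is the one conjectured by Jacquet for $p$-adic groups, where it is also known modulo $\ell$ and in families \cite{moss,liumoss}. For complex representations one can do better by estimating exponential sums: Yun's appendix to \cite{nz} shows that $m=1$ suffices for cuspidal representations when $q$ is large compared with $n$. Such estimates do not control congruences modulo $\ell$.

In characteristic $\ell$, the $k$-valued gamma factors can fail to separate the cuspidal representations of $G_2$. This was found by Bakeberg, Gerbelli-Gauthier, Goodson, Iyengar, Moss and Zhang \cite{source}. For $\pi$ cuspidal and $\pi'$ irreducible generic with projective cover $P(\pi')$, they defined a finer factor $\wg(\pi\times\pi',\psi)$ in the ring $R(\pi')=\End_{k[G_m]}(P(\pi'))$. Their main theorem is that these factors for $m=n-1$ determine $\pi$. They asked whether $m\leq\lfloor n/2\rfloor$ is enough, and whether $\pi$ may be taken generic. We extend their factor to generic $\pi$ by means of the Bessel function $J_\pi$, as is customary over $\C$.

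\begin{maindef}
Let $\pi$ and $\pi'$ be irreducible generic $k$-representations of $G_n$ and $G_m$, with $m<n$. Choose $W'$ in the $R(\pi')$-valued $\psi^{-1}$-Whittaker model of $P(\pi')$ with $W'(1)=1$, and put
\[
\wg(\pi\times\pi',\psi)=q^{m(n-m-1)}\sum_{x\in N_m\backslash G_m}J_\pi\sm{0&I_{n-m}\\x&0}W'(x)\in R(\pi').
\]
\end{maindef}

For cuspidal $\pi$ this is the factor of \cite{source}, as one sees by taking $W=J_\pi$ in the functional equation there. Put $c=\frac12e^{-1/4}=0.3894\ldots$, and consider the following condition on integers $1\leq m<n$:
\begin{equation}\label{range}
m\geq n/2,\qquad\text{or}\qquad m=(n-1)/2\geq7,\qquad\text{or}\qquad m\geq cn+\log_2n.
\end{equation}
Our main result shows that Jacquet's bound is not optimal modulo $\ell$.

\begin{mainthm}\label{thmA}
Assume \eqref{range}, and let $\pi_1,\pi_2$ be irreducible cuspidal $k$-representations of $G_n$. If
\[
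\wg(\pi_1\times\pi',\psi)=\wg(\pi_2\times\pi',\psi)
\]
for every irreducible generic $k$-representation $\pi'$ of $G_m$, then $\pi_1\cong\pi_2$. When $q\geq3n^2$, this holds for all irreducible generic $\pi_1,\pi_2$.
\end{mainthm}

As in \cite{source}, only one rank $m$ is used and nothing is assumed about central characters. For example, any $m\geq2n/5$ will do once $n\geq1000$. For generic representations and arbitrary $q$, we also use the contragredient.

\begin{mainthm}\label{thmB}
Let $\pi_1,\pi_2$ be irreducible generic $k$-representations of $G_n$. Assume either \eqref{range}, or that $m=\lfloor n/2\rfloor\geq1$ and $\pi_1,\pi_2$ have the same central character. If
\[
\wg(\pi_1\times\pi',\psi)=\wg(\pi_2\times\pi',\psi),\qquad
\wg(\pi_1^\vee\times\pi',\psi^{-1})=\wg(\pi_2^\vee\times\pi',\psi^{-1})
\]
for all irreducible generic $\pi'$ of $G_1,\dots,G_m$, then $\pi_1\cong\pi_2$.
\end{mainthm}

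Over $\C$ the second family of equalities is the complex conjugate of the first. Thus Theorem \ref{thmB} contains a mod $\ell$ form of the theorems of Nien and Soudry--Zelingher for every $n\geq2$. For much smaller twists we can bound the ambiguity that remains. Let $\varrho$ denote the Dickman function.

\begin{mainthm}\label{thmC}
For each $\varepsilon>0$ there is an $n_0$, independent of $q$ and $\ell$, with the following property. If $n\geq n_0$ and $\varepsilon n\leq m<n$, then at most $3/\varrho(1/\varepsilon)$ isomorphism classes of irreducible cuspidal $k$-representations of $G_n$ have a given central character and given factors $\wg(\,\cdot\times\pi',\psi)$ for all irreducible generic $\pi'$ of $G_m$.
\end{mainthm}

The proof of Theorem \ref{thmA} is modelled on Vinogradov's trick for the least quadratic nonresidue, with dimensions of subspaces in place of sizes of character sums. Gamma factors are multiplicative. So if they agree in rank $m$, then they agree, up to a common scalar, for about three quarters of the twists of rank slightly above $n/2$. Section \ref{sec:gamma} makes this precise in the presence of nilpotents. In Section \ref{sec:converse} we attach to each nonzero $v\in\F_q^n$ the graph $K_v\subset\pi_1\oplus\pi_2$ of the identification of Kirillov models along $v$. Using a twisted Jacquet module, we show that $K_v\cap K_{v'}$ has more than half the dimension of $K_v$ when $v$ and $v'$ are independent. A semistability argument then forces $\pi_1\cong\pi_2$. Section \ref{sec:generic} treats generic representations.

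\subsection{Future directions}

We do not determine the optimal rank, and we have no reason to think that $c$ is sharp. Theorem \ref{thmC} suggests that rank $o(n)$ suffices uniformly in $\ell$, but we have not proved this. We also do not know whether the contragredient can be omitted from Theorem \ref{thmB} when $q<3n^2$, or whether the central character is needed for $m=\lfloor n/2\rfloor$ and odd $n\leq13$.

\section{Preliminaries}

Let $\Lambda=\overline{\mathbb Z}[1/p]\subset\C$. We fix a homomorphism $\Lambda\to k$ and lift $\psi$ to $\Lambda^\times$.

\subsection{Subgroups and Bessel functions}

Extend $\psi$ to $N_n$ by $\psi(u)=\psi(\sum_ju_{j,j+1})$. Let $U_{n,j}\leq N_n$ consist of the matrices whose first $n-j$ columns are those of $I_n$. Let $P_n\leq G_n$ consist of the matrices with last row $(0,\dots,0,1)$, and put
\[
d_n=[P_n:N_n]=\prod_{j=1}^{n-1}(q^j-1).
\]
The standard column vectors are $\epsilon_1,\dots,\epsilon_n$. For $0\leq a<n$ we embed $G_a$ in the upper left corner of $G_n$, and write
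\[
\Omega_a=\{g\in G_n:g\epsilon_{a+1}=\epsilon_1\},\qquad g_x=\sm{0&I_{n-a}\\x&0}\in\Omega_a\quad(x\in G_a).
\]

Let $e_n=|N_n|^{-1}\sum_{u\in N_n}\psi(u)^{-1}u$. The Gelfand--Graev representation is $\cG_n=k[G_n]e_n\cong\Ind_{N_n}^{G_n}\psi$. Its endomorphism algebra $H_n=e_nk[G_n]e_n$ acts by right multiplication and is commutative. We put $\cG_0=H_0=k$. Since $k[G_n]$ is a symmetric algebra, so is $H_n$. Hence
\begin{equation}\label{ann}
\dim I+\dim\Ann(I)=\dim H_n\qquad\text{for every ideal }I\subset H_n.
\end{equation}

An irreducible representation $\pi$ is generic if $e_n\pi\neq0$. Then $e_n\pi$ is a line $kw_\pi$, and $\pi\mapsto e_n\pi$ is a bijection from irreducible generic representations to characters of $H_n$. Define a linear form $\lambda_\pi$ by $e_n\xi=\lambda_\pi(\xi)w_\pi$, and put $J_\pi(g)=\lambda_\pi(gw_\pi)$. The irreducible cuspidal representations are the irreducible generic ones of dimension $d_n$ \cite[III.1]{vig}.

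\begin{lemma}\label{support}
Suppose $F:G_n\to k$ satisfies $F(ugu')=\psi(uu')F(g)$ for $u,u'\in N_n$. Then $F|_{\Omega_a}$ is supported on $\bigcup_{x\in G_a}N_ng_xU_{n,n-a-1}$. The restrictions of $F$ to $\Omega_0$ and to $P_n$ are supported on $N_n$.
\end{lemma}

\begin{proof}
By the classical computation of \cite{gelfand}, which works over $k$, if $F(g)\neq0$ then $g=uru'$ with $u,u'\in N_n$ and $r$ block antidiagonal with scalar blocks. If $g\in\Omega_a$, then $u'\epsilon_{a+1}=r^{-1}\epsilon_1$, so both vectors equal $\epsilon_{a+1}$. Thus the upper right block of $r$ is $I_{n-a}$, and $u'\in N_aU_{n,n-a-1}$. If $g\in P_n$, then $r\in P_n$, so $r=1$.
\end{proof}

\subsection{The Gelfand--Graev algebra}

For a monic polynomial $Q\in B[T]$ over a commutative ring $B$, let $Q^{[q]}$ be the monic polynomial whose roots are the $q$-th powers of those of $Q$. Put
\[
X_n(B)=\{Q\in B[T]\text{ monic of degree }n:\ Q(0)\in B^\times,\ Q^{[q]}=Q\}.
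\]
Over $\Lambda$, $\C$ or $k$, we call $Q$ an \emph{orbit} if its roots are simple and form one orbit under $t\mapsto t^q$. Every point of $X_n$ over these rings is uniquely a product of orbits. Its roots are roots of unity, so $X_n(\Lambda)=X_n(\C)$ and $X_n(\Lambda)\to X_n(k)$ is surjective.

The next theorem is due to Helm and Moss over Witt vectors \cite{helm,hm}. Over $\Lambda$ it is the main theorem of Li--Shotton \cite{ls} combined with \cite[Theorem 3.13]{li}.

\begin{theorem}\label{HX}
The algebra $H_{n,\Lambda}=e_n\Lambda[G_n]e_n$, which is free of rank $q^n-q^{n-1}$, represents the functor $X_n$ on $\Lambda$-algebras. On complex points this is the usual parametrization of generic representations by semisimple classes.
\end{theorem}

In this parametrization, orbits correspond to cuspidal representations. Multiplying polynomials corresponds to taking the generic constituent of a parabolic induction. We write $Q_\pi\in X_n(k)$ for the point attached to a generic $k$-representation $\pi$. Multiplication $X_a\times X_b\to X_{a+b}$ gives algebra homomorphisms
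\[
\res_{a,b}:H_{a+b}\to H_a\otimes H_b.
\]
Identities in tensor products of the $H_{n,\Lambda}$ can be checked on complex points. An element whose values all lie in $\Lambda^\times$ is a unit, because its norm is.

\begin{lemma}\label{dimension}
If $Q_\pi$ is the reduction of a product of orbits over $\Lambda$ of degrees $n_1,\dots,n_s$, then $\dim\pi\leq d_n(q^n-1)/\prod_j(q^{n_j}-1)$.
\end{lemma}

\begin{proof}
Let $\widetilde\pi$ be the generic representation in characteristic zero attached to this product. The reduction of the lattice $\Lambda[G_n]w_{\widetilde\pi}$ has $\pi$ as a constituent, since $H_n$ acts on its $e_n$-part through $Q_\pi$. Also $\widetilde\pi$ embeds in a parabolic induction of cuspidal representations of the $G_{n_j}$, whose dimension is the stated bound.
\end{proof}

\subsection{Derivatives of the Gelfand--Graev representation}

For $1\leq i\leq a$, let $M_{a,i}\subset\cG_a$ be the subspace on which $U_{a,i-1}$ acts by $\psi$. Put $\delta=\prod_{r=1}^{a-i}(q^r-1)$.

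\begin{lemma}\label{derivatives}
There is an isomorphism of $H_a$-modules
\[
M_{a,i}\cong\bigoplus_{j=i}^a(\cG_{a-j}\otimes H_j)^{\oplus n_j},\qquad n_j\dim\cG_{a-j}=\delta,
\]
where $H_a$ acts on the $j$-th term through $\res_{a-j,j}$. In particular $\dim M_{a,i}=\delta(q^a-q^{i-1})$.
\end{lemma}

\begin{proof}
Decompose $M_{a,j}$ under $U_{a-j+1,1}\cong\F_q^{a-j}$. The invariants form the Bernstein--Zelevinsky derivative $\cG_a^{(j)}$. For $j<a$, the group $G_{a-j}$ permutes the other $q^{a-j}-1$ eigenspaces transitively, and one of them is $M_{a,j+1}$. Hence $M_{a,i}\cong\bigoplus_j(\cG_a^{(j)})^{\oplus n_j}$ with $n_j=\prod_{r=a-j+1}^{a-i}(q^r-1)$.

The Jacquet module of $\cG_a$ for $G_{a-j}\times G_j$ is $\cG_{a-j}\boxtimes\cG_j$. This holds already over $\Lambda$, since only the open Bruhat cell contributes to the Mackey formula. The resulting map $H_{a,\Lambda}\to H_{a-j,\Lambda}\otimes H_{j,\Lambda}$ is $\res_{a-j,j}$, as one checks on complex points. Applying $e_j$ gives $\cG_a^{(j)}\cong\cG_{a-j}\otimes H_j$.
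\end{proof}

\section{Gamma factors}\label{sec:gamma}

\subsection{The universal gamma factor}

We use the main results of Soudry and Zelingher \cite{sz}. To irreducible generic complex representations $\pi$ of $G_n$ and $\sigma$ of $G_m$, for any $n,m\geq1$, they attach a Shahidi gamma factor. We write it as $\Gamma(Q_\pi,Q_\sigma)$. It is multiplicative in each argument, and for $n>m$
\[
\Gamma(Q_\pi,Q_\sigma)=q^{m(2n-m-1)/2}\,\omega_\sigma(-1)\sum_{x\in N_m\backslash G_m}J_\pi(g_x)J_\sigma(x^{-1}),
\]
where $\omega_\sigma$ is the central character. If $\sigma$ is cuspidal and occurs $f$ times in the cuspidal support of $\pi$, then $|\Gamma(Q_\pi,Q_\sigma)|^2=q^{nm-fm}$. By multiplicativity,
\begin{equation}\label{absolute}
|\Gamma(Q,Q')|^2=q^{nm-\langle Q,Q'\rangle},
\end{equation}
where $\langle Q,Q'\rangle$ counts, with multiplicity, the pairs of equal roots of $Q$ and $Q'$.

\begin{proposition}\label{universal}
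The functions $\Gamma$ and $\overline\Gamma$ on $X_n(\C)\times X_m(\C)$ are given by units of $H_{n,\Lambda}\otimes H_{m,\Lambda}$. Write $\Gamma_m(Q)$ and $\Gamma_m^\vee(Q)\in H_m^\times$ for their specializations at $Q\in X_n(k)$.
\begin{enumerate}
\item We have $\res_{a,b}\Gamma_{a+b}(Q)=\Gamma_a(Q)\otimes\Gamma_b(Q)$ and $\Gamma_m(QQ')=\Gamma_m(Q)\Gamma_m(Q')$. The same holds for $\Gamma^\vee$.
\item For $m<n$, the element $\Gamma_m(Q_\pi)$ and the family $(\wg(\pi\times\pi',\psi))_{\pi'}$ determine each other. So do $\Gamma_m^\vee(Q_\pi)$ and $(\wg(\pi^\vee\times\pi',\psi^{-1}))_{\pi'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $n>m$. Since $J_\pi(g)$ is the value of $e_nge_n$ at $Q_\pi$, the formula
\begin{equation}\label{Gamma}
\Gamma_m(Q_\pi)=q^{m(2n-m-1)/2}|N_m|^{-1}\sum_{x\in G_m}J_\pi(g_x)\,[-x^{-1}]
\end{equation}
defines an element over $\Lambda$ with the required values. Here brackets denote a group element in the group algebra. Over $\C$ we have $J_\pi(g^{-1})=\overline{J_\pi(g)}$, so replacing the summand by $J_\pi(g_x^{-1})[-x]$ gives $\overline\Gamma$. Both elements are units by \eqref{absolute}. For $n\leq m$, use $\Gamma(Q,Q')=\Gamma(QQ_0,Q')/\Gamma(Q_0,Q')$ with $Q_0=(T-1)^{m+1}$. Part (1) holds on complex points, hence in general.

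The Gelfand--Graev algebra for $\psi^{-1}$ is $\prod_{\pi'}R(\pi')$ \cite[\S4.1]{source}. By definition, $\wg(\pi\times\pi',\psi)$ is the $\pi'$-component of $q^{m(n-m-1)}|N_m|^{-1}\sum_xJ_\pi(g_x)[x]$. Thus the family of these factors and \eqref{Gamma} each carry the same information as the function $x\mapsto J_\pi(g_x)$. The $\psi^{-1}$-Bessel function of $\pi^\vee$ is $g\mapsto J_\pi(g^{-1})$, which gives the rest of (2).
\end{proof}

\subsection{The cuspidal part of $H_j$}

In characteristic zero, the elements of $H_j$ killed by all proper restrictions are the functions supported on orbits. There are at most $(q^j-1)/j$ orbits. A kernel can grow under reduction modulo $\ell$, so the same bound over $k$ needs a proof.

\begin{proposition}\label{primitive}
For $j\geq1$, the ideal $\mathfrak p_j=\bigcap_{0<s<j}\ker(\res_{s,j-s})$ of $H_j$ has dimension at most $(q^j-1)/j$.
\end{proposition}

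\begin{proof}
Put $A=H_j/\Ann(\mathfrak p_j)$, so that $\dim A=\dim\mathfrak p_j$ by \eqref{ann}. Let $Q\in H_j[T]$ be the universal polynomial. For monic polynomials write $\Res(S,S')=\prod_{S(t)=0}S'(t)$.

\smallskip\noindent\textbf{Step 1.} \emph{If $Q=Q_1Q_2$ over an $A$-algebra, with monic factors of positive degree, then $\Res(Q_1^{[q]},Q_2)=0$.}

Let $s=\deg Q_1$. Let $B_0$ be the universal $H_j$-algebra with such a factorization. It is finite free over $H_j$. Let $\mathfrak a\subset B_0$ be the ideal generated by the coefficients of $Q_1^{[q]}-Q_1$ and $Q_2^{[q]}-Q_2$. Then $B_0/\mathfrak a=H_s\otimes H_{j-s}$, so $\mathfrak p_j\subset\mathfrak a$. The equation $Q^{[q]}=Q$ reads
\[
Q_1^{[q]}(Q_2^{[q]}-Q_2)+Q_2(Q_1^{[q]}-Q_1)=0.
\]
By Cramer's rule for the Sylvester matrix, $\Res(Q_1^{[q]},Q_2)$ kills $\mathfrak a$, and hence $\mathfrak p_j$. As $B_0$ is free, this resultant lies in $\Ann(\mathfrak p_j)B_0$.

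\smallskip\noindent\textbf{Step 2.} \emph{Let $B$ be an $A$-algebra, $t\in B$, $s\geq1$ and $\Pi_s=\prod_{r=0}^{s-1}(T-t^{q^r})$. If $Q=\Pi_sSS'$ with $S,S'$ monic and $\deg S'\geq1$, then}
\[
S'(t^{q^s})\Res(S^{[q]},S')=0.
\]

For $s=1$ this is Step 1. Assume it for $s$ and all $B$. Put $u=t^{q^s}$, and suppose $Q=\Pi_s\cdot(T-u)SS'$. With a new variable $x$, define
\[
S'_x(T)=\frac{(T-u)S'(T)-(x-u)S'(x)}{T-x}\in B[x][T].
\]
Then $S'_x(u)=S'(x)$ and $S'_u=S'$. Over $B'=B[x]/((x-u)S'(x))$ we have $Q=\Pi_s\cdot(T-x)S\cdot S'_x$. The induction hypothesis gives $S'(x)f(x)=0$ in $B'$, where
\[
f(x)=S'_x(x^q)\Res(S^{[q]},S'_x)\in B[x].
\]
Since $S'(x)$ is monic, it is not a zero divisor in $B[x]$. So $x-u$ divides $f(x)$. The equation $f(u)=0$ is the assertion for $s+1$.

\smallskip\noindent\textbf{Step 3.} Take $B=A[t]/(Q(t))$, so that $\Pi_1$ divides $Q$. By Step 2 with $S=1$, if $\Pi_s$ divides $Q$ and $s<j$, then so does $\Pi_{s+1}$. Hence $Q=\Pi_j$. Cancelling monic factors in $Q^{[q]}=Q$ gives $t^{q^j}=t$. As $Q(0)$ is a unit, $t^{q^j-1}=1$. The algebra $A$ is generated by $Q(0)^{-1}$ and the coefficients of $Q$, so $B$ is generated over $k$ by $t$. Therefore $j\dim A=\dim B\leq q^j-1$.
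\end{proof}

\subsection{From rank $m$ to larger rank}

The transposes of the maps $\res$ make $\mathcal A=\bigoplus_{j\geq0}H_j^*$ a commutative graded algebra. Let $\cS^{(m)}$ be the subalgebra generated in degrees at most $m$. Let $I_j\subset H_j$ be the orthogonal complement of its degree $j$ part $\cS_j^{(m)}$. This is an ideal: it is the common kernel of the restriction maps $H_j\to H_{j_1}\otimes\dots\otimes H_{j_r}$ with all $j_l\leq m$.

\begin{lemma}\label{ideal}
For $a\geq m$ we have $\sum_{j\leq a}\dim I_j\leq q^a\sum_{t=m+1}^a1/t$.
\end{lemma}

\begin{proof}
A minimal homogeneous generating set of $\mathcal A$ has $\dim\mathfrak p_t\leq q^t/t$ elements in degree $t$. A monomial in these generators either lies in $\cS^{(m)}$ or is divisible by a generator of degree greater than $m$. Hence
\[
\dim I_j\leq\sum_{t=m+1}^j\frac{q^t}{t}\dim H_{j-t}.
\]
Sum over $j$, using $\sum_{r=0}^{a-t}\dim H_r=q^{a-t}$.
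\end{proof}

\begin{lemma}\label{defect}
Suppose $\Gamma_m(Q_{\pi_1})=\Gamma_m(Q_{\pi_2})$, and put $\chi_j=\Gamma_j(Q_{\pi_1})\Gamma_j(Q_{\pi_2})^{-1}$. There is an $\alpha\in k^\times$ such that $\Delta_j=\chi_j-\alpha^j$ lies in $I_j$ for every $j$. Moreover
\[
\res_{a-j,j}\Delta_a=\alpha^{a-j}\otimes\Delta_j\qquad\text{whenever }0\leq a-j\leq m.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{universal}, $\res_{a,b}\chi_{a+b}=\chi_a\otimes\chi_b$, with $\chi_0=1$. For $j\leq m$ we get $\chi_j\otimes\chi_{m-j}=1$, so $\chi_j$ is a scalar. Thus $\chi_j=\alpha^j$ for $j\leq m$, with $\alpha=\chi_1$. Both assertions now follow from multiplicativity.
\end{proof}

\section{Converse theorem}\label{sec:converse}

In this section $d=d_n$, and $G_n$ acts on the right on the space $V=\F_q^n$ of row vectors.

\subsection{Kirillov subspaces}

Let $\pi_1,\dots,\pi_s$ be irreducible generic representations of $G_n$. Put $\cV=\bigoplus_l\pi_l$ and $w=(w_{\pi_l})_l$. For $0\neq v\in V$, let
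\[
K_v=\operatorname{span}\{g^{-1}w:\ g\in G_n\text{ has last row }v\}.
\]
Then $h^{-1}K_v=K_{vh}$, and the line $kg^{-1}w$ depends only on $N_ng$. If $g,g'$ both have last row $v$, then $g'g^{-1}\in P_n$. By Lemma \ref{support}, $\lambda_{\pi_l}(g'g^{-1}w_{\pi_l})$ is then nonzero exactly when $N_ng=N_ng'$. So $K_v$ is the direct sum of these $d$ lines, and it projects injectively to each $\pi_l$.

The next lemma uses the standard argument for the existence of a Harder--Narasimhan filtration. For related statements on almost invariant subspaces see \cite{kp,pr}.

\begin{lemma}\label{semistable}
If the $\pi_l$ are pairwise non-isomorphic, then every subspace $Z\subset\cV$ satisfies
\[
\sum_{v\neq0}\dim(Z\cap K_v)\leq\frac{q^n-1}{s}\dim Z.
\]
\end{lemma}

\begin{proof}
Let $f(Z)$ be the left side minus the right side. It is $G_n$-invariant, and
\[
f(Z+Z')+f(Z\cap Z')\geq f(Z)+f(Z').
\]
So the subspaces maximizing $f$ are closed under sums, and the largest one, $Z_0$, is $G_n$-stable. It is therefore a sum of some of the $\pi_l$. If $Z_0\neq\cV$, it meets each $K_v$ trivially. If $Z_0=\cV$, then $\dim Z_0\geq sd$. In both cases $f(Z_0)\leq0$.
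\end{proof}

Until Section \ref{sec:list} we take $s=2$ and assume $\Gamma_m(Q_{\pi_1})=\Gamma_m(Q_{\pi_2})$. Fix $a$ with $m\leq a<n$. With $\alpha$ as in Lemma \ref{defect}, define the linear form $\lambda=\lambda_{\pi_1}-\alpha^a\lambda_{\pi_2}$ on $\cV$, and put
\[
L=\{\xi\in\cV:\ \lambda(g\xi)=0\text{ for all }g\in\Omega_a\}.
\]
Let $\cF$ be the space of functions $f:\Omega_a\to k$ with $f(ug)=\psi(u)f(g)$ for $u\in N_n$. The stabilizer of $\epsilon_{a+1}$ preserves $L$, and acts on $\cF$ by right translation. Sending $\xi$ to $g\mapsto\lambda(g\xi)$ gives an equivariant isomorphism
\begin{equation}\label{quotient}
\cV/L\cong\cF.
\end{equation}
It is surjective because, by Lemma \ref{support}, the vector $(g^{-1}w_{\pi_1},0)$ with $g\in\Omega_a$ gives a nonzero function supported on $N_ng$.

\begin{lemma}\label{kernel}
If $h\in\cG_a$ and $h\Delta_a=0$, then $hw\in L$.
\end{lemma}

\begin{proof}
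Write $h=\sum_{y\in G_a}h(y)[y]$ and $F=J_{\pi_1}-\alpha^aJ_{\pi_2}$. For $g\in\Omega_a$ we have $\lambda(ghw)=\sum_yh(y)F(gy)$. The group $G_a$ normalizes $U_{n,n-a-1}$ and fixes the character $\psi$ on it. So by Lemma \ref{support} the sum vanishes unless $g=ug_xu'$ with $u\in N_n$ and $u'\in U_{n,n-a-1}$. In that case it equals $\psi(uu')\sum_yh(y)F(g_{xy})$. By \eqref{Gamma}, this is a nonzero multiple of the coefficient of $[-x^{-1}]$ in
\[
h\bigl(\Gamma_a(Q_{\pi_1})-\alpha^a\Gamma_a(Q_{\pi_2})\bigr)=h\Delta_a\Gamma_a(Q_{\pi_2})=0.\qedhere
\]
\end{proof}

\subsection{A twisted Jacquet module}

Suppose also that $a\geq n/2$, and put $i=n-a$. Label the standard basis of $V$, in its usual order, as
\[
y_a,\dots,y_1,\ x_i,\dots,x_1.
\]
We denote the coordinate functions by $x_j^*,y_j^*$. Thus $x_i^*(z)=z\epsilon_{a+1}$. For $0\leq j\leq i$ put $E_j=\langle x_1,y_1,\dots,x_j,y_j\rangle$. Let $\cU$ be the unipotent radical of the stabilizer of the flag $E_0\subset\dots\subset E_{i-1}\subset V$, with the character
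\[
\theta(u)=\psi\Bigl(\sum_{j=1}^{i-1}\bigl(x_j^*(x_{j+1}u)+y_j^*(y_{j+1}u)\bigr)\Bigr).
\]
Write $Z^\theta$ for the $\theta$-eigenspace of a $k[\cU]$-module $Z$, and $e_\theta$ for the projector onto it. This functor is exact, since $\cU$ is a $p$-group. Put
\[
v=x_1,\qquad v'=x_1+y_1,\qquad\mu=\dim M_{a,i}.
\]
The group $\cU$ fixes $v$, $v'$ and $\epsilon_{a+1}$. So it preserves $K_v$, $K_{v'}$ and $L$.

\begin{lemma}\label{mackey}
The map $h\mapsto e_\theta hw$ is an isomorphism $M_{a,i}\to K_v^\theta$. Moreover $\dim\cF^\theta\geq\mu$.
\end{lemma}

\begin{proof}
The group $\cU$ permutes the lines $kg^{-1}w$ of $K_v$. The orbit of such a line contributes to $K_v^\theta$ only if $\theta(u)=\psi(gug^{-1})$ for all $u\in\cU\cap g^{-1}N_ng$. We first show that each such orbit has a representative $g\in G_a$.

Number the rows of $g$ from the bottom as $b_1,\dots,b_n$, so that $b_1=x_1$. Suppose $b_l=x_l$ for all $l\leq j$, where $j<i$. For a linear form $\phi$ vanishing on $E_j$, the transvection $u:z\mapsto z+\phi(z)x_j$ lies in $\cU\cap g^{-1}N_ng$. We have
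\[
\theta(u)=\psi(\phi(x_{j+1})),\qquad\psi(gug^{-1})=\psi(\phi(b_{j+1})).
\]
These agree for all $\phi$, so $b_{j+1}-x_{j+1}\in E_j$. The map $z\mapsto z-x_{j+1}^*(z)(b_{j+1}-x_{j+1})$ lies in $\cU$, fixes $E_j$ pointwise, and sends $b_{j+1}$ to $x_{j+1}$. By induction we may take $b_l=x_l$ for all $l\leq i$. Then $g\in N_nG_a$.

The lines with $g\in G_a$ span $Y=\cG_aw\cong\cG_a$. An element of $\cU$ carrying one of them to another is block upper triangular of type $(a,i)$. Let $\cU^+$ be the subgroup of all block upper triangular elements of $\cU$. They have the form $u=\sm{u_1&b\\0&u_2}$, where $u_1$ runs over $U_{a,i-1}$, $u_2\in N_i$, and the first column of $b$ is zero. Such an element acts on $Y$ as $\psi(u_2)u_1$, and $\theta(u)=\psi(u_1)\psi(u_2)$. The $\cU$-span of $Y$ is therefore $\Ind_{\cU^+}^{\cU}Y$, and it contains $K_v^\theta$. Frobenius reciprocity gives the first assertion.

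For the second, let $Y'\subset\cF$ consist of the functions supported on $\bigcup_xN_ng_x$. Then $Y'\cong\Ind_{N_a}^{G_a}\psi\cong\cG_a$. An element of $\cU$ carrying one coset $N_ng_x$ to another preserves $\langle y_1,\dots,y_a\rangle$. Let $\cU^-$ be the stabilizer of this subspace in $\cU$. Its elements have the form $u=\sm{u_1&0\\b&u_2}$, with $u_1,u_2$ as before and the last row of $b$ zero. Again $\theta(u)=\psi(u_1)\psi(u_2)$, and
\[
g_xu=\begin{pmatrix}u_2&b(xu_1)^{-1}\\0&I_a\end{pmatrix}g_{xu_1}.
\]
So $u$ acts on $Y'$ as $\psi(u_2)u_1$. Hence $\cF$ contains $\Ind_{\cU^-}^{\cU}Y'$, whose $\theta$-eigenspace has dimension $\mu$.
\end{proof}

Let $\mathcal R\supset\cU$ be the pointwise stabilizer of $E_1$ in $G_n$.

\begin{lemma}\label{induce}
Every finite-dimensional $k[\mathcal R]$-module $Z$ satisfies $\dim Z\geq\nu\dim Z^\theta$, where
\[
\nu=\prod_{j=1}^{i-1}(q^{n-2j}-1)(q^{n-2j}-q)=\frac{q^{i-1}d}{(q^{n-1}-1)\,\delta}.
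\]
\end{lemma}

\begin{proof}
For $1\leq j<i$, let $A_j\leq\cU$ be the abelian group of maps $z\mapsto z+\phi(z)x_j+\phi'(z)y_j$, where $\phi,\phi'$ vanish on $E_j$. Let $C_j$ be the span of the $n-2j$ basis vectors outside $E_j$. The characters of $A_j$ correspond to pairs of vectors in $C_j$, and $\theta|_{A_j}$ corresponds to $(x_{j+1},y_{j+1})$. Its orbit under $\GL(C_j)\leq\mathcal R$ has size $(q^{n-2j}-1)(q^{n-2j}-q)$.

Let $Z_j$ be the subspace on which $A_1,\dots,A_{j-1}$ act by $\theta$. Any element fixing $E_j$ pointwise normalizes these groups and fixes $\theta$ on them. So $Z_j$ is stable under $\GL(C_j)\ltimes A_j$, and
\[
\dim Z_j\geq(q^{n-2j}-1)(q^{n-2j}-q)\dim Z_{j+1}.
\]
Finally $Z_1=Z$ and $Z_i\supset Z^\theta$.
\end{proof}

\subsection{Proof of the converse theorem}

Theorem \ref{thmA} follows from a numerical criterion.

\begin{theorem}\label{criterion}
Let $\pi_1,\pi_2$ be irreducible generic $k$-representations of $G_n$ with $\Gamma_m(Q_{\pi_1})=\Gamma_m(Q_{\pi_2})$. Put $\eta=(\dim\pi_1+\dim\pi_2)/d-2$. Suppose there is an integer $a$ with $m\leq a<n$ and $0\leq2a-n\leq m$ such that
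\begin{equation}\label{inequality}
2\sum_{t=m+1}^a\frac1t+q^{n-2a-1}+\eta\leq\frac12.
\end{equation}
Then $\pi_1\cong\pi_2$.
\end{theorem}

\begin{proof}
Put $\Sigma=\sum_{t=m+1}^a1/t$, and let $\tau$ be the rank of $\Delta_a$ acting on $M_{a,i}$. In Lemma \ref{derivatives} we always have $a-j\leq2a-n\leq m$. So by Lemma \ref{defect}, $\Delta_a$ maps $\cG_{a-j}\otimes H_j$ into $\cG_{a-j}\otimes I_j$. With Lemma \ref{ideal} we obtain
\[
\tau\leq\delta q^a\Sigma,\qquad\mu=\delta q^a(1-q^{n-2a-1}).
\]
By Lemmas \ref{kernel} and \ref{mackey}, $\dim(K_v\cap L)^\theta\geq\mu-\tau$.

Let $\beta\in G_n$ send $x_j$ to $x_j+y_j$ for $j\leq i$ and fix every $y_j$. It preserves each $E_j$, and acts by the same matrix on all the quotients $E_j/E_{j-1}$. Hence it normalizes $\cU$ and fixes $\theta$. It also fixes $\epsilon_{a+1}$, and $v\beta=v'$. Therefore $\dim(K_{v'}\cap L)^\theta\geq\mu-\tau$ as well.

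Both spaces lie in $L^\theta$. By \eqref{quotient} and Lemma \ref{mackey}, $\dim L^\theta\leq\dim\cV^\theta-\mu$. It follows that
\[
\dim(K_v\cap K_{v'})^\theta\geq\mu-2\tau-(\dim\cV^\theta-2\mu).
\]
Let $\cV_0\cong K_v\oplus K_v$ be the sum of the projections of $K_v$ to $\pi_1$ and $\pi_2$. The term in parentheses is $\dim(\cV/\cV_0)^\theta$, and $\dim\cV/\cV_0=\eta d$. Apply Lemma \ref{induce} to the $\mathcal R$-modules $K_v\cap K_{v'}$ and $\cV/\cV_0$. Using \eqref{inequality} and $\eta\geq0$, we find
\begin{align*}
\dim(K_v\cap K_{v'})&\geq\nu(\mu-2\tau)-\eta d\\
&\geq\frac{q^{n-1}d}{q^{n-1}-1}\bigl(1-q^{n-2a-1}-2\Sigma-\eta\bigr)\geq\frac{q^nd}{2(q^n-q)}.
\end{align*}
The stabilizer of $v$ is transitive on the $q^n-q$ vectors outside $\F_qv$. So
\[
\sum_{z\neq0}\dim(K_v\cap K_z)\geq\frac{q^nd}{2}>\frac{(q^n-1)d}{2}.
\]
If $\pi_1\not\cong\pi_2$, this contradicts Lemma \ref{semistable} with $Z=K_v$.
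\end{proof}

\begin{lemma}\label{numerics}
If $n\geq2$, $cn+\log_2n\leq m<n/2$ and $\eta\leq5/n$, then an integer $a$ as in Theorem \ref{criterion} exists.
\end{lemma}

\begin{proof}
Put $b=\log_2n$. The hypothesis gives $b<n/9$, so $n>32$ and $b>5$. Choose $a$ with $n+b-1\leq2a<n+b+1$. Then $m\leq a<n$, $0\leq2a-n\leq m$ and $q^{n-2a-1}\leq1/n$. Since $1/c>5/2$,
\[
\sum_{t=m+1}^a\frac1t\leq\log\frac am\leq\frac14+\log\frac{n+b+1}{n+5b/2}\leq\frac14-\frac{3b/2-1}{n+5b/2}\leq\frac14-\frac3n.
\]
This gives \eqref{inequality}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{universal}, $\Gamma_m(Q_{\pi_1})=\Gamma_m(Q_{\pi_2})$. For cuspidal representations $\eta=0$. If $q\geq3n^2$, Lemma \ref{dimension} gives $\dim\pi_l\leq d/(1-n/q)$, so $\eta\leq2/(3n-1)$. In both cases $\eta\leq5/n$ and $q^{-1}+\eta\leq1/2$. If $n\geq15$, we also have $q^{-2}+\eta\leq1/4$.

If $m\geq n/2$, apply Theorem \ref{criterion} with $a=m$. If $m=(n-1)/2\geq7$, apply it with $a=m+1$. In the remaining case of \eqref{range}, use Lemma \ref{numerics}.
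\end{proof}

\subsection{Twists of rank $\varepsilon n$}\label{sec:list}

Put $D(a,m)=\sum_{j\leq a}\dim\cS_j^{(m)}$.

\begin{lemma}\label{smooth}
For $1\leq m\leq a$ we have $D(a,m)\geq\bigl(\varrho(a/m)-O(1/m)\bigr)q^a$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $\Psi(a,t)$ count the monic polynomials of degree $a$ over $\F_q$ whose irreducible factors have degree at most $t$. Over $\C$, the algebra $\mathcal A$ is the polynomial ring on the orbits, and these correspond to the monic irreducible polynomials over $\F_q$ other than $T$. So $D=\Psi$ over $\C$. Each $\cS_j^{(t)}$ is the image of a linear map defined over $\Lambda$, so $D\leq\Psi$ over $k$.

By Proposition \ref{primitive}, $\cS^{(t)}$ is generated over $\cS^{(t-1)}$ by at most $q^t/t$ elements of degree $t$. Hence, for $2\leq t\leq a$,
\[
D(a,t)-D(a,t-1)\leq\frac{q^t}{t}\Psi(a-t,t).
\]
The number $\iota_t$ of monic irreducible polynomials of degree $t$ satisfies $0\leq q^t/t-\iota_t\leq2q^{t/2}/t$. Inclusion--exclusion gives
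\[
\Psi(a,t)-\Psi(a,t-1)\geq\iota_t\Psi(a-t,t)-\iota_t^2q^{a-2t}\geq\frac{q^t}{t}\Psi(a-t,t)-O(q^a/t^2).
\]
Sum over $m<t\leq a$ and use $D(a,a)=\Psi(a,a)=q^a$. This gives $D(a,m)\geq\Psi(a,m)-O(q^a/m)$. Finally, $\Psi(a,m)\geq\varrho(a/m)q^a$ by \cite[Example 6]{ghs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\pi_1,\dots,\pi_s$ be pairwise non-isomorphic cuspidal representations with the same central character and the same $\Gamma_m$. Take $a=n-1$. Lemma \ref{defect} for the pair $(\pi_1,\pi_l)$ gives $\alpha_l$ and $\Delta_{a,l}$. Put
\[
L=\{(\xi_l)\in\cV:\ \lambda_{\pi_1}(g\xi_1)=\alpha_l^a\lambda_{\pi_l}(g\xi_l)\text{ for all }l\text{ and all }g\in\Omega_a\}.
\]
Each map $\pi_l\to\cF$ is a surjection between spaces of dimension $d$, so $\dim L=d$.

Let $v=(0,\dots,0,1)$. By Lemma \ref{kernel}, $hw\in K_v\cap L$ whenever $h\in\cG_a=M_{a,1}$ is killed by every $\Delta_{a,l}$. In the decomposition of Lemma \ref{derivatives}, this holds on $\cG_{a-j}\otimes\Ann(I_j)$ for $j\geq\max(1,a-m)$. Here $\delta=d/(q^a-1)$, and $\dim\Ann(I_j)=\dim\cS_j^{(m)}$ by \eqref{ann}. Hence
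\[
\dim(K_v\cap L)\geq dq^{-a}\bigl(D(a,m)-q^{a-m}\bigr)\geq d\bigl(\varrho(1/\varepsilon)-O(1/m)\bigr).
\]
The space $L$ is stable under the stabilizer of $\epsilon_n$, and under the centre, which acts on $\cV$ by scalars. So the same bound holds for every $v$ with $v\epsilon_n\neq0$. These are at least half of all nonzero vectors. Lemma \ref{semistable} gives $\varrho(1/\varepsilon)-O(1/m)\leq2/s$, and the theorem follows.
\end{proof}

\section{Generic representations}\label{sec:generic}

Soudry and Zelingher \cite{sz} reduce to the cuspidal case by reading the cuspidal support from $|\Gamma|$. We follow their plan, with the element $\Gamma_j\Gamma_j^\vee$ of $H_j$ in place of $|\Gamma|^2$.

\subsection{Detecting factors of small degree}

\begin{lemma}\label{factor}
Every $Q\in X_n(k)$ has a factorization $Q=\prod_CC^{f_C}$ with the following properties. The $C$ are distinct, each is the reduction of an orbit $\widetilde C$ over $\Lambda$, and the integer
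\[
b_C=\frac{q^{f_C\deg C}-1}{q^{\deg C}-1}
\]
is nonzero in $k$.
\end{lemma}

\begin{proof}
If $\ell=0$, use the factorization into orbits. Otherwise it suffices to treat $Q=P^f$, with $P$ an orbit of degree $r$. Let $o$ be the order of $q^r$ modulo $\ell$. As $h\geq0$ varies, the order of $q^r$ modulo $\ell^h$ takes each of the values $1,o,o\ell,o\ell^2,\dots$. Lift a root of $P$ to a root of unity of order prime to $\ell$, and multiply it by a root of unity of order $\ell^h$. This shows that each of $P,P^o,P^{o\ell},\dots$ is the reduction of an orbit. Now expand
\[
f=f_0+o(f_1+f_2\ell+\cdots),\qquad0\leq f_0<o,\quad0\leq f_h<\ell\quad(h\geq1),
\]
and take the nonzero digits as the exponents. For the digit $f_0$ we have $q^{rf_0}\neq1$ in $k$. For the other digits $q^{\deg C}=1$ in $k$, so $b_C=f_h\neq0$.
\end{proof}

\begin{proposition}\label{small}
Let $Q_1,Q_2\in X_r(k)$ be coprime, with $r\geq1$, and factor them as in Lemma \ref{factor}. Let $j$ be the least degree of a factor $C$ of either one. Then
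\[
\Gamma_j(Q_1)\Gamma_j^\vee(Q_1)\neq\Gamma_j(Q_2)\Gamma_j^\vee(Q_2).
\]
\end{proposition}

\begin{proof}
For a factor $C$ of degree $j$, let $\sigma$ be the complex cuspidal representation attached to $\widetilde C$. Put
\[
z_C=|N_j|^{-1}\sum_{x\in G_j}J_\sigma(x)[x^{-1}]\in H_{j,\Lambda}.
\]
By Schur orthogonality, $z_C$ takes the value $|G_j|/(|N_j|d_j)=q^j-1$ at $\widetilde C$, and vanishes at the other complex points. Its image in $H_j$ is nonzero because $J_\sigma(1)=1$, and $H_j$ acts on this image through the character $C$. So the images of the $z_C$ for distinct $C$ are linearly independent.

Lift $Q_l$ to $\widetilde Q_l=\prod\widetilde C^{f_C}$, and let $Q'\in X_j(\C)$. By minimality of $j$, we have $\langle\widetilde Q_l,Q'\rangle=jf_C$ if $Q'=\widetilde C$ for a factor $C$ of $Q_l$. Otherwise $\langle\widetilde Q_l,Q'\rangle=0$. Thus \eqref{absolute} gives an identity over $\Lambda$, whose reduction is
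\[
q^{rj}\bigl(\Gamma_j(Q_l)\Gamma_j^\vee(Q_l)\bigr)^{-1}=1+\sum_Cb_Cz_C.
\]
The sum is over the factors $C$ of $Q_l$ of degree $j$. The sets of such factors for $l=1,2$ are disjoint and not both empty, and every $b_C$ is nonzero in $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

For small odd $n$ we need Nien's theorem \cite{nien} over $k$. We include a short proof, which like the original rests on Bessel functions.

\begin{lemma}\label{nien}
Let $n=2m+1$, and let $\pi$ be an irreducible cuspidal $k$-representation of $G_n$. Then $\pi$ is determined by its central character and the elements $\Gamma_j(Q_\pi)$, $\Gamma_j^\vee(Q_\pi)$ for $1\leq j\leq m$.
\end{lemma}

\begin{proof}
By \eqref{Gamma} and Lemma \ref{support}, applied for $\psi$ and $\psi^{-1}$, these elements determine $J_\pi(g)$ and $J_\pi(g^{-1})$ for $g\in\Omega_0\cup\dots\cup\Omega_m$. The $d_n$ vectors $hw_\pi$, with $h\in\Omega_0/N_n$, form a basis of $\pi$, with dual basis $\lambda_\pi\circ h^{-1}$. So for $g\in\Omega_a$ and $g'\in\Omega_b$ with $a,b\leq m$, the value
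\[
J_\pi(g'^{-1}g)=\sum_{h\in\Omega_0/N_n}J_\pi\bigl((h^{-1}g')^{-1}\bigr)J_\pi(h^{-1}g)
\]
is determined. Since $2(m+1)>n$, every monomial matrix sends some $\epsilon_{a+1}$ to a multiple of some $\epsilon_{b+1}$ with $a,b\leq m$. It is therefore a scalar multiple of such a product $g'^{-1}g$. By the Bruhat decomposition $J_\pi$ is determined, and hence so is $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose $\pi_1\not\cong\pi_2$. Divide $Q_{\pi_1}$ and $Q_{\pi_2}$ by their greatest common divisor, which is a product of orbits. We obtain coprime $Q_1,Q_2\in X_r(k)$ with $1\leq r\leq n$. Let $\sigma_1\not\cong\sigma_2$ be the corresponding generic representations of $G_r$. By Proposition \ref{universal},
\[
\Gamma_j(Q_1)=\Gamma_j(Q_2),\qquad\Gamma_j^\vee(Q_1)=\Gamma_j^\vee(Q_2)\qquad(1\leq j\leq m).
\]
By Proposition \ref{small}, every factor $C$ of $Q_1$ or $Q_2$ has degree greater than $m$. In particular $r>m$.

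Suppose $r\leq2m+1$. Then each $Q_l$ is the reduction of a single orbit, so $\sigma_l$ has dimension $d_r$ by Lemma \ref{dimension} and is cuspidal. If $r\leq2m$, or if \eqref{range} holds for $(n,m)$, then \eqref{range} holds for $(r,m)$, and Theorem \ref{thmA} gives a contradiction. Otherwise $r=n=2m+1$ and $\sigma_l=\pi_l$. The central characters then agree by hypothesis, and Lemma \ref{nien} gives a contradiction.

Suppose $r\geq2m+2$. Then the third alternative of \eqref{range} must hold, so $m\geq cr+\log_2r$. As $3m>r$, each $Q_l$ has at most two factors, counted with multiplicity. If it has one, then $\dim\sigma_l=d_r$. If it has two, of degrees $j$ and $r-j$, then Lemma \ref{dimension} gives
\[
\frac{\dim\sigma_l}{d_r}\leq1+\frac1{q^j-1}+\frac1{q^{r-j}-1}\leq1+\frac2{2^m}\leq1+\frac2r.
\]
Thus $\eta\leq4/r$ for the pair $(\sigma_1,\sigma_2)$. Lemma \ref{numerics} and Theorem \ref{criterion} give $\sigma_1\cong\sigma_2$, a contradiction.
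\end{proof}

\end{document}
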